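\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\ad{\mathsf{AD}}
\newcommand\adr{\mathsf{AD}_{\mathbb{R}}}
\newcommand\kp{\mathsf{KP}}
\newcommand\zf{\mathsf{ZF}}
\newcommand\zfc{\mathsf{ZFC}}
\newcommand\dc{\mathsf{DC}}
\newcommand\W{\mathsf{W}}
\newcommand\Z{\mathsf{Z}}
\newcommand\hod{\mathsf{HOD}}
\newcommand\HC{\mathit{HC}}
\newcommand\ind{\mathsf{Ind}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\coll{\mathrm{Coll}}
\newcommand\dGame{\breve{\Game}}

\begin{document}
\title{The Strength of Real Determinacy in Admissible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

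\begin{abstract}
We prove that $\kp+\adr$ has a transitive model if, and only if, there is an $\omega$-model in which the limits of Woodin cardinals are cofinal in the ordinals, and we obtain a corresponding equiconsistency. We also identify the exact determinacy hypothesis under which there is such a transitive model containing $\R$. It is strictly weaker than open determinacy for games of length $\omega^3$. Three conjectures of Aguilera are thereby refuted.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a set and $\alpha$ a countable ordinal. Each $A\subset X^\alpha$ defines a \emph{game of length $\alpha$ on $X$}. Players I and II take turns choosing elements of $X$, with I moving at limit stages, and I wins just in case the completed sequence lies in $A$. The game is \emph{determined} when one player has a winning strategy. Games have length $\omega$ unless we say otherwise. The axiom $\ad$ says that every game on $\N$ is determined, and $\adr$ says the same of games on $\R$. By work of Woodin, $\zf+\ad$ has the strength of infinitely many Woodin cardinals, while $\zf+\adr$ lies beyond a proper class of them.

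We are concerned with these axioms over Kripke-Platek set theory. Throughout, $\kp$ includes Infinity and foundation for all formulae, and $\ad$ and $\adr$ include the statement that $\R$ is a set. Aguilera \cite{Ag20} obtained a transitive model of $\kp+\adr$ containing all reals from $\omega^2$ Woodin cardinals, and also from the determinacy of open games of length $\omega^3$. He conjectured that the second hypothesis is optimal. He further conjectured that $\kp+\adr$ is equiconsistent with $\kp+\W$, where $\W$ is the conjunction of Extensionality, Pairing, and the following sentence:
\begin{quote}
every set belongs to some $V_\delta$ which satisfies $\zfc$ and has a limit of Woodin cardinals above the rank of that set.
\end{quote}
(Here, ``some $V_\delta$'' means a transitive set containing all subsets of its elements.) A third conjecture is the analogue for $\ad$, with Woodin cardinals in place of their limits.

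All three conjectures turn out to be false. For $\adr$, we find the statements that should replace them.

\begin{thmA}
The theory $\kp+\adr$ is equiconsistent with $\kp$ $+$ ``$\W$ is consistent in $\omega$-logic.'' It has a transitive model if, and only if, $\W$ has an $\omega$-model. The existence of such a transitive model is provable in $\kp+\W$.
\end{thmA}

For the second result, run the universal positive induction in the real game quantifier, and stop at the first limit stage $\kappa$ that cannot be reached by a universal quantifier over $\R$. Let $\Delta_\kappa$ be the pointclass generated before that stage. The precise definition is in Section \ref{SecPrel}.

\begin{thmB}
There is a transitive model of $\kp+\adr$ containing all reals if, and only if, all games of length $\omega^2$ on $\N$ with payoff in $\Delta_\kappa$ are determined. If open games of length $\omega^3$ on $\N$ are determined, then these statements hold, and they also hold in some transitive model of $\zfc$.
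\end{thmB}

Theorem B is proved in Section \ref{SecLeast}, and Theorem A in Sections \ref{SecUpper} and \ref{SecLower}. By G\"odel's theorem they refute the first two conjectures, provided the theories involved are consistent. The third is refuted in Section \ref{SecRemarks}.

The abstract of a 2021 lecture \cite{Ag21} announces the first conjecture as a theorem, in the form of an equivalence over $\zfc$. We have not seen a proof, and Theorem B is incompatible with that announcement. The part of Theorem B at issue is derived directly from the main result of \cite{Ag20}, using the elementary Lemmata \ref{hier}, \ref{zfcmodel} and \ref{reflection} below.

Two features of $\kp$ explain these results. First, it does not prove that every wellorder is isomorphic to an ordinal. Thus, a model can be cut out of an illfounded structure in which the game quantifier has been iterated along a nonstandard recursive ordinal. Second, an admissible set may be closed under the game quantifier while its $\Sigma_1$ relations are not. The model of \cite{Ag20} has the stronger closure property, and this makes it reflect to smaller models.

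The tools are classical. We use Moschovakis' theory of Spector classes \cite{Mo74} and the truncation of illfounded models \cite{Ba75}. The reflection argument relies on countable approximations as in Kueker \cite{Ku77}; related reflection phenomena are studied in \cite{Ke78,AgF}. The lower bound localizes Woodin's Prikry construction \cite{KW10} by means of Solovay's measure \cite{So78}. Constructions of this kind were used for $\omega^2$ Woodin cardinals by Trang and Woodin \cite{Tr14} and for $\omega+n$ by Aguilera and M\"uller \cite{AM20}. See \cite{GM26} for the known equivalences between long games and large cardinals.

\section{Preliminaries}\label{SecPrel}
We work in $\zfc$ unless another theory is named. We identify $\R$ with $\N^\N$ and with its countable powers, in such a way that the first $n$ digits of the code of a sequence depend only on its first $n$ terms. Strategies on $\R$ and scales are coded by sets of reals. A relation on the set $\HC$ of hereditarily countable sets belongs to a pointclass if its set of codes does.

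We write $\Game y\,\phi(y)$ if I wins the game on $\R$ with payoff $\{y:\phi(y)\}$, and $\dGame$ for $\neg\Game\neg$. For $A\subset\R\times\R$, put $\Game A=\{z:\Game y\,(z,y)\in A\}$. A pointclass is \emph{$\Game$-closed} if it contains the open sets and is closed under continuous preimages, complements, finite unions and $\Game$. It is then closed under real quantifiers.

Let $A^*$ be the game in which II plays $z$, I chooses a side in the game $A_z$, and that game is then played out, with I winning if her side does. Player II cannot have a winning strategy in $A^*$. A winning strategy for I has winning strategies for all the $A_z$ among its sections.

A set with a scale $\vec\varphi$ has a uniformization projective in $\vec\varphi$ \cite{Mo09}. We need two further facts about scales. The first is the Third Periodicity Theorem for games on $\R$; see \cite[6E.1]{Mo09} and the proof of \cite[Lemma 3]{Ag20}. The second is Martin's theorem \cite[Corollary 7.2 and its proof]{Ma08}, in the form in which it is used in \cite[Lemma 10]{Ag20}.

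\begin{fact}\label{third}
Let $\vec\varphi$ be a scale on $A$, and suppose that all games on $\R$ projective in $\vec\varphi$ are determined. If I wins $A$, then I has a winning quasi-strategy projective in $\Game C$, for some $C$ projective in $\vec\varphi$.
\end{fact}

\begin{fact}\label{martin}
Let $\Delta$ be $\Game$-closed, and suppose that all games of length $\omega^2$ on $\N$ with payoff in $\Delta$ are determined. If $\vec\varphi\in\Delta$ is a scale on $A$, then a scale on $\Game A$ is obtained from $\vec\varphi$ by a fixed definition using $\Game$ and quantifiers over $\N$ and $\R$.
\end{fact}

A formula is \emph{positive} if it is built from arithmetical formulae and formulae $\dot X(v)$ by $\wedge$, $\vee$, quantifiers over $\N$ and $\R$, $\Game$ and $\dGame$. We regard each real as a positive sentence with a real parameter. Let $\Phi(X)$ be the set of those which are true when $\dot X$ denotes $X$, and put
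\[T^{<\xi}=\bigcup_{\beta<\xi}T^\beta,\qquad T^\xi=\Phi(T^{<\xi}).\]
Let $\theta$ be least with $T^\theta=T^{<\theta}$, and write $T^\infty$ for this set. Let $|x|$ be the least $\xi$ with $x\in T^\xi$, or $\infty$ if there is none.

For a limit ordinal $\lambda$, the pointclass $\Gamma_\lambda$ consists of the continuous preimages of $T^{<\lambda}$, and $\Delta_\lambda$ of the continuous preimages of the sets $T^\xi$ with $\xi<\lambda$. A limit ordinal $\lambda\le\theta$ is \emph{bounding} if every continuous $f:\R\to T^{<\lambda}$ has its range in some $T^\xi$ with $\xi<\lambda$. We let $\kappa$ be the least bounding ordinal.

Recall that a \emph{Spector class} is an $\R$-parametrized pointclass with the prewellordering property which contains the projective sets and is closed under $\wedge,\vee,\exists^\R,\forall^\R$. The class $\ind(\Game)$ of sets positively inductive in $\Game$ and $\dGame$ is the least Spector class closed under both quantifiers \cite{Acz75}.

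\begin{lemma}\label{hier}
Let $\lambda\le\theta$ be a limit ordinal.
\begin{enumerate}
\item $\Delta_\lambda$ is $\Game$-closed and contained in $\Gamma_\lambda$. Countable unions of its members lie in $\Delta_{\lambda+\omega}$.
\item If $\lambda$ is bounding, then $\Gamma_\lambda$ is a Spector class. If moreover $f$ is continuous and the complement of $f^{-1}[T^{<\lambda}]$ is in $\Gamma_\lambda$, then $f^{-1}[T^{<\lambda}]=f^{-1}[T^\xi]$ for some $\xi<\lambda$.
\item $\theta$ is bounding and uncountable, and $\Gamma_\theta=\ind(\Game)$.
\end{enumerate}
\end{lemma}
\proof
We repeat Moschovakis' stage comparison argument, keeping track of stages. By the recursion theorem, there are recursive $p,q:\R^2\to\R$ such that, for all $X$,
\begin{align*}
p(x,y)\in\Phi(X)&\iff x\in\Phi(\{v:q(v,y)\in X\}),\\
q(x,y)\in\Phi(X)&\iff y\notin\Phi(\{v:p(x,v)\notin X\}).
\end{align*}
The second line uses the formula dual to $y$, which is positive. An induction on stages shows that $p(x,y)\in T^\infty$ implies $|x|\le|y|$, and that $q(x,y)\in T^\infty$ implies $|x|<|y|$ or $|y|=\infty$. An induction on $\xi=|x|<\infty$ shows that $|x|\le|y|$ implies $p(x,y)\in T^{2\cdot\xi}$, and that $|x|<|y|$ implies $q(x,y)\in T^{2\cdot\xi+1}$.

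(1) Say that $A$ is \emph{settled by} $\xi$ if $A=f^{-1}[T^\xi]=f^{-1}[T^\infty]$ for some continuous $f$. If $|a|=\xi$, then the complement of $T^\xi$ is $\{y:q(a,y)\in T^\infty\}$, and $T^\xi$ is $\{y:y\in T^\infty\wedge p(y,a)\in T^\infty\}$. Both are therefore settled by $2\cdot\xi+2$. So $\Delta_\lambda$ consists of the sets settled below $\lambda$, and it is closed under complements. Anything defined by a positive formula from sets settled by $\xi$ is settled by $\xi+1$. A countable union of sets settled below $\lambda$ is settled by $\lambda$.

(2) Closure under $\wedge,\vee,\exists^\R$ follows by forming the corresponding sentences. So does closure under $\forall^\R$, because $\lambda$ is bounding. The codes for continuous functions give a parametrization, and $p$ and $q$ give the prewellordering property. If the complement of $f^{-1}[T^{<\lambda}]$ is $g^{-1}[T^{<\lambda}]$, bound the range of the map sending $x$ to the sentence $\dot X(f(x))\vee\dot X(g(x))$.

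(3) If $a$ has stage $\xi$, then the sentence $\dot X(a)$ has stage $\xi+1$, so $\theta$ is a limit. If $f$ maps $\R$ into $T^\infty$, then the stage of $\forall y\,\dot X(f(y))$ bounds its range. So $\theta$ is bounding, and hence of uncountable cofinality. As $T^\infty$ is a fixed point, $\Gamma_\theta$ is closed under $\Game$ and $\dGame$. Finally, $T^\infty$ is the least fixed point of the single positive formula that evaluates sentences one connective at a time.
\endproof

Suppose that $Y\subset\HC$ and that all games on $\N$ projective in $Y$ are determined. By the perfect set and Baire properties, no uncountable sequence of distinct reals is projective in $Y$. It follows that
\begin{equation}\label{inner}
L_{\omega_1}(u)[Y]\models\zf\quad\text{in the language with a predicate for $Y$,}
\end{equation}
for every transitive $u\in\HC$. Indeed, this model is the class $L(u)[Y]$ of the structure $(\HC,\in,Y)$, so only Power Set needs checking. The subsets of any one of its elements are coded by a definably wellordered set of reals, and so all appear by some countable stage.

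\begin{lemma}[$\kp+\adr$]\label{zfcmodel}
For each $A\subset\R$ and $r\in\R$, there is an $\omega$-model $P$ of $\zfc$ such that $r\in P$, $A\cap P\in P$, and $(\N,\R\cap P,A\cap P)\prec(\N,\R,A)$. When the lemma is applied in a transitive model containing all reals, $P$ is wellfounded.
\end{lemma}
\proof
$\adr$ gives uniformization, by a game with two moves. Uniformizing the satisfaction relation of $(\N,\R,A)$ yields a function $f:\R\to\R$ encoding Skolem functions. Let $Y$ code $r$, $A$, and $\{(x,n,m):f(x)(n)=m\}$. Second-order arithmetic with a predicate for $Y$ holds, with choice and determinacy. We may thus interpret $(\HC,\in,Y)$ in the reals and carry out the argument for \eqref{inner}. Let $P$ be the set structure representing $L_{\omega_1}[Y]$. Its reals are closed under $f$.
\endproof

We finish with $\omega$-logic in $\kp$. A \emph{rank function} on a tree is a map into the ordinals which decreases along proper extensions. For a recursive theory $S$, let $\mathcal T(S)$ be the usual recursive tree whose branches are the $\omega$-models of $S$ with universe $\omega$, equipped with Skolem functions for the axioms and an enumeration of their integers. We say that $S$ is \emph{consistent in $\omega$-logic} if $\mathcal T(S)$ has no rank function.

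In $\kp$, a tree on $\omega$ with no rank function has a definable branch, which need not be a set. For if the subtrees at all immediate successors of a node have rank functions, then by $\Sigma$-collection so does the subtree at that node; hence one can follow the leftmost path of nodes whose subtrees have none. Conversely, a definable branch rules out a rank function, by foundation. Also, by induction on rank, a tree on $\omega$ has a rank function exactly when its Kleene-Brouwer order is isomorphic to an ordinal.

\section{The least model of $\kp+\adr$ containing $\R$}\label{SecLeast}
Let $\lambda$ be bounding. By the Companion Theorem \cite[9E.1]{Mo74}, there is a transitive set $M_\lambda\ni\R$, admissible relative to an additional predicate, with the following properties. Its $\Sigma_1$ sets of reals, allowing parameters, are those in $\Gamma_\lambda$. There is a $\Sigma_1$ map $\pi$ from a set of reals onto $M_\lambda$. By Lemma \ref{hier}, the sets of reals in $M_\lambda$ are those in $\Delta_\lambda$.

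Theorem B rests on three lemmata.

\begin{lemma}\label{suff}
If $\lambda$ is bounding and all games of length $\omega^2$ on $\N$ with payoff in $\Delta_\lambda$ are determined, then $M_\lambda\models\adr$.
\end{lemma}

\begin{lemma}\label{nec}
Let $M$ be a transitive model of $\kp+\adr$ containing all reals. Then $\Delta_\kappa\subset M$, and all games of length $\omega^2$ on $\N$ with payoff in $M$ are determined.
\end{lemma}

Let $\mathfrak A_\lambda$ be the standard model of second-order arithmetic, expanded by $T^{<\lambda}$ and the relation $|x|\le|y|$ on that set.

\begin{lemma}\label{reflection}
Every sentence with real parameters which holds in $\mathfrak A_\theta$ holds in $\mathfrak A_\lambda$ for some $\lambda<\theta$.
\end{lemma}

\proof[Proof of Theorem B]
The equivalence follows from Lemmata \ref{suff} and \ref{nec}.

Suppose that open games of length $\omega^3$ are determined. Since $\Gamma_\theta=\ind(\Game)$, the proof of \cite[Theorem 1]{Ag20} shows that every game on $\R$ in $\Delta_\theta$ has a winning strategy in $\Delta_\theta$; that is, $M_\theta\models\adr$. This statement and the statement that $\theta$ is bounding are first-order over $\mathfrak A_\theta$. By Lemma \ref{reflection}, there is a bounding $\lambda<\theta$ with $M_\lambda\models\adr$.

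The relations $\pi(c)\in\pi(c')$, $\pi(c)=\pi(c')$ and $\pi(c)=y$, for reals $c,c',y$, are $\Sigma_1$ over $M_\lambda$. They thus belong to $\Gamma_\lambda\subset\Delta_\theta$. Hence some $A\in M_\theta$ codes $M_\lambda$ together with its satisfaction relation. Apply Lemma \ref{zfcmodel} to $A$ within $M_\theta$, obtaining a transitive model $P$ of $\zfc$. It is a first-order property of $(\N,\R,A)$ that $A$ codes a wellfounded model of $\kp+\adr$ containing every real. So $A\cap P$ has this property in $P$.
\endproof

\proof[Proof of Lemma \ref{suff}]
We first check that $\Game$ is $\Delta_1$ over $M_\lambda$. Choose a continuous $f$ such that $f(c,y)\in T^{<\lambda}$ exactly when $\pi(c)$ is defined and $y\in\pi(c)$. Suppose $\pi(c)\subset\R$. By Lemma \ref{hier}(2), $\pi(c)=\{y:f(c,y)\in T^\xi\}$ for all large $\xi<\lambda$. Therefore
\[\Game y\,(y\in\pi(c))\iff\text{the sentence }\Game y\,\dot X(f(c,y))\text{ belongs to }T^{<\lambda}.\]
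The right side is $\Sigma_1$. The same argument applies to $\dGame$, which gives the negation. So $A\mapsto\Game A$ is a total $\Sigma_1$ operation of $M_\lambda$. Each $\xi<\lambda$ is the length of a prewellordering in $M_\lambda$, and so belongs to $M_\lambda$.

We now define a scale $\vec\varphi^{\,\xi}$ on $T^\xi$ by $\Sigma$-recursion in $M_\lambda$. Given the earlier scales, the norms
\[x\mapsto\big(|x|,\varphi^{|x|}_n(x)\big),\qquad n\in\N,\]
ordered lexicographically, form a scale on $T^{<\xi}$. By recursion on a positive formula, we obtain a scale on the set that it defines from $T^{<\xi}$. Arithmetical formulae, $\wedge$ and $\vee$ are handled as usual. Each quantifier is an instance of $\Game$, by determinacy in the case of $\dGame$, and so is handled by Fact \ref{martin}. The join over all formulae is a scale on $T^\xi$.

Thus every set in $\Delta_\lambda$ has a scale, and hence a uniformization, in $\Delta_\lambda$. Games on $\R$ in $\Delta_\lambda$ are determined, being special games of length $\omega^2$ on $\N$. Fact \ref{third}, applied to the winner, gives a winning quasi-strategy in $\Delta_\lambda$. Uniformization turns it into a strategy.
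\endproof

\proof[Proof of Lemma \ref{nec}]
A strategy which wins in $M$ wins in $V$, because runs are coded by reals. By $\adr$, the quantifier $\Game$ is therefore $\Delta_1$ over $M$. Let $\eta$ be the height of $M$. The map $\xi\mapsto T^\xi$ on $\eta$ is $\Sigma_1$ over $M$. If $\eta\le\theta$, then $\eta$ is bounding by $\Sigma$-collection. In either case $\kappa\le\eta$, so $\Delta_\kappa\subset M$.

The second assertion is proved by Blass' argument \cite{Bl75}. Divide a game of length $\omega^2$ with payoff in $M$ into blocks of length $\omega$. Consider the game on $\R$ in which, in round $n$, I plays a strategy for the $n$th block and II plays a run of that block consistent with it. If I wins this game, she wins the long one.

Otherwise II has a winning strategy $\tau\in M$. At each position $s$ consistent with $\tau$, the set of possible replies of $\tau$ belongs to $M$, and no strategy for I avoids it. By $\ad$ in $M$, Player II can force the next block into this set. He then extends $s$ by a move of I which elicits that block from $\tau$, and repeats. This wins the long game.
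\endproof

\proof[Proof of Lemma \ref{reflection}]
Suppose $\phi$ is a counterexample. Given $x\in\R$, let the players alternately play reals, and let $\sigma$ be the set of reals played. Player I wins if $\sigma$ contains $x$ and the parameters of $\phi$, and there is $D\subset\sigma\cap T^\infty$ such that:
\begin{enumerate}
\item $x\notin D$;
\item $|y|<|z|$ whenever $y\in D$ and $z\in\sigma\setminus D$;
\item $\phi$ holds in the structure with reals $\sigma$, expanded by $D$ and the relation $|y|\le|z|$ on $D$.
\end{enumerate}
The payoff is in $\Gamma_\theta$, uniformly in $x$. Indeed, a real can guess $D$ and its ordering, the guess can be verified using $p$ and $q$, and (3) is then arithmetical.

Fix a large regular $\chi$. Either player can ensure that $\sigma=X\cap\R$ for some countable $X\prec H_\chi$ containing $x$ and the parameters. Consider such a $\sigma$. If $x\notin T^\infty$, then $D=\sigma\cap T^\infty$ is as required. Suppose instead that $x\in T^\infty$ and that some $D$ is as required. Let $\lambda$ be the least stage of an element of $\sigma\setminus D$. Then $\lambda\le|x|<\theta$, $\lambda\in X$, and $D=\sigma\cap T^{<\lambda}$. By elementarity $\mathfrak A_\lambda\models\phi$, contrary to assumption.

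So I has a winning strategy if, and only if, $x\notin T^\infty$. As $\Gamma_\theta$ is closed under $\Game$, it contains the complement of $T^\infty$, and is thus closed under complements. This is impossible for a parametrized class.
\endproof

\section{A model of $\kp+\adr$ from Woodin cardinals}\label{SecUpper}
\begin{theorem}\label{upper}
\mbox{}
\begin{enumerate}
\item $\kp$ $+$ ``$\W$ is consistent in $\omega$-logic'' interprets $\kp+\adr$.
\item If $\W$ has an $\omega$-model, then $\kp+\adr$ has a transitive model.
\item $\kp+\W$ proves that $\kp+\adr$ has a transitive model.
\end{enumerate}
\end{theorem}

Given sets of reals $\langle B_\beta:\beta<\xi\rangle$, define transitive sets by
\[H_0=V_{\omega+1},\qquad H_{\beta+1}=\mathrm{Def}(H_\beta)\cup\{B_\beta\},\]
with unions at limits. Say that $B$ \emph{solves} $H_\beta$ if every game on $\R$ with payoff in $H_\beta$ has a winning strategy which is a continuous preimage of $B$. The sequence is \emph{solving} if $B_\beta$ solves $H_\beta$ for all $\beta<\xi$.

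Let $<_e$ be the recursive relation with index $e$. Let $\Z_e$ be the theory $\zfc$ $+$ ``$<_e$ is a wellorder, and there is a solving sequence whose length is its order type.''

\begin{lemma}[$\W$]\label{sequences}
Let $\xi$ be a countable ordinal along which induction holds for all formulae. Then there is a solving sequence of length $\xi$.
\end{lemma}

\begin{lemma}[$\kp$]\label{cut}
Suppose that $\Z_e$ is consistent in $\omega$-logic whenever $<_e$ is isomorphic to an ordinal. Then there is a definable model of $\kp+\adr$. If the ambient theory is $\zfc$, this model is wellfounded.
\end{lemma}

\proof[Proof of Theorem \ref{upper}]
For (1) and (2), let $N$ be a definable $\omega$-model of $\W$. If $<_e$ is isomorphic to an ordinal, then $N$ regards it as a wellorder, and induction along it holds for all formulae interpreted in $N$. By Lemma \ref{sequences}, some $V_\delta^N$ satisfies $\Z_e$. Its satisfaction relation is supplied by $N$, so $\mathcal T(\Z_e)$ has a definable branch. Now apply Lemma \ref{cut}.

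For (3), Lemma \ref{sequences} gives solving sequences of every countable length. They all lie in the least $V_\delta$ satisfying $\zfc$. Its countable elementary submodels witness the hypothesis of Lemma \ref{cut} inside any larger $V_{\delta'}\models\zfc$.
\endproof

\proof[Proof of Lemma \ref{cut}]
By the recursion theorem, choose $e$ such that $<_e$ is the Kleene-Brouwer order of $\mathcal T(\Z_e)$. If $<_e$ were isomorphic to an ordinal, then $\mathcal T(\Z_e)$ would have a rank function, against the hypothesis. So it is not, and hence $\mathcal T(\Z_e)$ has no rank function.

Let $N$ be a definable $\omega$-model of $\Z_e$. In $N$, let $a$ be the order type of $<_e$ and fix a solving sequence of length $a$. Let $I$ consist of those $\beta<a$ for which the corresponding initial segment of $<_e$ is isomorphic to an ordinal of the ambient universe. By $\Sigma$-collection, if $\beta\le a$ and all predecessors of $\beta$ are in $I$, then the segment corresponding to $\beta$ is isomorphic to an ordinal. So $I$ is a nonempty proper initial segment of $a$, it is closed under successors, and no ordinal of $N$ is least above it.

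Let $M=\bigcup_{\beta\in I}H_\beta^N$. It satisfies Extensionality, Pairing, Union, Infinity and $\Delta_0$-separation. It contains $\R^N$ and satisfies $\adr$, since the sequence is solving. Induction along $I$ holds for all formulae, and each element of a member of $H_{\beta+1}$ lies in $H_\beta$. This gives the foundation scheme, and in $\zfc$ it gives wellfoundedness.

Finally, suppose $M\models\forall x\in u\,\exists y\,\phi$, with $\phi$ a $\Delta_0$ formula. In $N$, let $\beta$ be least such that $\forall x\in u\,\exists y\in H_\beta\,\phi$. Every ordinal $\le a$ above $I$ has this property, so $\beta\in I$. Then $H_\beta\in M$ witnesses collection.
\endproof

For Lemma \ref{sequences} we use standard results of Martin, Solovay, Steel and Woodin. If $\lambda$ is a limit of Woodin cardinals, then $\Hom_{<\lambda}$ denotes the class of ${<}\lambda$-universally Baire sets. These are the sets which are $\eta$-homogeneously Suslin for all $\eta<\lambda$. For $H$ generic for $\coll(\omega,{<}\lambda)$, put $\R^*_H=\bigcup_{\alpha<\lambda}\R^{V[H\restriction\alpha]}$.

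\begin{fact}\label{hom}
Let $\lambda$ be a limit of Woodin cardinals.
\begin{enumerate}
\item $\Hom_{<\lambda}$ is a $\sigma$-algebra closed under continuous preimages and real quantifiers. Each of its members has a scale in it. All games on $\R$ with payoff in it are determined. The Wadge order on it is wellfounded and linear up to complements.
\item \emph{(Tree production.)} Let $\delta$ be Woodin. Suppose $\phi(z,a)$ is absolute, for reals $z$, between extensions $V[g]\subset V[g][h]$ by posets of size $\le\delta$. Suppose also that, for each embedding $j:V\to M\subset V[G]$ given by the countable stationary tower $\mathbb Q_{<\delta}$, the statements $M\models\phi(z,j(a))$ and $V[G]\models\phi(z,a)$ are equivalent for all reals $z\in V[G]$. Then $\{z:\phi(z,a)\}$ is ${<}\delta$-universally Baire.
\item Suppose $\lambda$ has cofinality $\omega$ and $\delta>\lambda$ is Woodin. Some extension by $\mathbb Q_{<\delta}$ has a $V$-generic $H\subset\coll(\omega,{<}\lambda)$ and an elementary $j:V\to M$, with $M$ transitive and $\R^M=\R^*_H$.
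\end{enumerate}
\end{fact}

For (1) and (2), see \cite{St09}. Martin's determinacy proof applies to games on $\R$ because the measures are $(2^{\aleph_0})^+$-complete. For (3), see \cite[Section 3.1]{La04}. One forces below a condition which makes the restrictions to $\mathbb Q_{<\delta_n}$ generic, for Woodin cardinals $\delta_n$ cofinal in $\lambda$. The model $M$ is the direct limit of the associated ultrapowers, and it embeds into the ultrapower at $\delta$.

\begin{lemma}\label{propagate}
Let $\lambda<\lambda'$ be limits of Woodin cardinals, with $\lambda$ of cofinality $\omega$, and let $A\in\Hom_{<\lambda'}$ be a subset of $\R\times\R$. Then $\Game A\in\Hom_{<\lambda}$, and I has a winning strategy for $A^*$ in $\Hom_{<\lambda}$.
\end{lemma}
\proof
Fix a Woodin cardinal $\delta\in(\lambda,\lambda')$. Fix trees $S,S'$ projecting to $A$ and its complement, whose projections remain complementary after any forcing of size $<\lambda'$. In all such extensions, the games $p[S]_z$ are determined. Let $\phi(z)$ say that I wins $p[S]_z$. We verify the hypotheses of tree production at each Woodin cardinal below $\lambda$.

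Let $j:V\to M\subset V[G]$ be a stationary tower embedding at such a cardinal. The two models have the same reals. We have $p[S]\subset p[j(S)]$ and $p[S']\subset p[j(S')]$, and the larger sets are disjoint, so $p[j(S)]=p[S]$. A winning strategy in $M$, for either player, is thus winning in $V[G]$. So the models agree on $\phi$.

Next, let $g$ be generic for a poset of size $<\lambda$, and suppose $\Sigma$ is a winning strategy for I in $p[S]_z$ in $V[g]$. Let $U(\Sigma,S')$ be the tree of attempts to build a run $y$ by $\Sigma$ together with a branch of $S'$ projecting to $(z,y)$. It is wellfounded. Apply Fact \ref{hom}(3) over $V[g]$. Then $j(\Sigma)$ is a strategy with moves in $\R^*_H$. The tree $U(j(\Sigma),S')$ is wellfounded, since it embeds into $j(U(\Sigma,S'))$. The model containing these objects extends $V[g][H]$ by a poset of size $\le\delta$.

By absorption and homogeneity, the following holds for every $V[g]$-generic $H$: over $V[g][H]$, the poset $\coll(\omega,\delta)$ forces that I has a strategy $\Sigma^*$ with moves in $\R^*_H$ such that $U(\Sigma^*,S')$ is wellfounded. If II wins in $V[g]$, the same holds for II, with $S$ in place of $S'$.

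Suppose the winner changes from $V[g]$ to $V[g][h]$, where $h$ is also generic for a poset of size $<\lambda$. Let $H$ be generic over $V[g][h]$. Then $V[g][h][H]=V[g][H']$ for some $V[g]$-generic $H'$ with $\R^*_{H'}=\R^*_H$. After forcing with $\coll(\omega,\delta)$, both players have strategies as above. Their joint run $y$ puts $(z,y)$ in neither $p[S]$ nor $p[S']$, a contradiction. This proves that $\Game A\in\Hom_{<\lambda}$.

Now $A^*$ has a scale in $\Hom_{<\lambda'}$. By Fact \ref{third} and what we have just shown, I has a winning quasi-strategy for it in $\Hom_{<\lambda}$. Uniformize it within $\Hom_{<\lambda}$.
\endproof

\proof[Proof of Lemma \ref{sequences}]
Any two of the sets $V_\delta$ provided by $\W$ belong to a third. They therefore agree on $\Hom_{<\lambda}$ for each $\lambda$ that they both contain, and Lemma \ref{propagate} can be applied inside them.

Fix a limit $\lambda_0$ of Woodin cardinals and a wellorder of $\mathcal P(\R)$. Within some $V_\delta\models\zfc$ above $\lambda_0$, define $B_\beta$ recursively, for as long as possible, as follows. Among the sets in $\Hom_{<\lambda_0}$ which solve $H_\beta$, consider those of least Wadge rank, and take the first of these.

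We show by induction on $\beta<\xi$ that $B_\beta$ exists and lies in $\Hom_{<\lambda}$ for every limit $\lambda$ of Woodin cardinals. It suffices to consider $\lambda>\lambda_0$ of cofinality $\omega$. Choose a limit $\lambda'>\lambda$ of Woodin cardinals. Name the elements of $H_\beta$ by reals, as for the levels of $L(\R)$. Since $\beta$ is countable, the satisfaction relation of $H_\beta$ is obtained from the sets $B_\gamma$, $\gamma<\beta$, by iterating complements, continuous preimages, projections and countable unions. By the induction hypothesis, some $A\in\Hom_{<\lambda'}$ has all sets of reals in $H_\beta$ among its sections.

By Lemma \ref{propagate}, some $B\in\Hom_{<\lambda}\subset\Hom_{<\lambda_0}$ solves $H_\beta$. So $B_\beta$ exists and is Wadge reducible to $B$ or its complement. Hence $B_\beta\in\Hom_{<\lambda}$.
\endproof

\section{Woodin cardinals from $\kp+\adr$}\label{SecLower}
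The next theorem completes the proof of Theorem A.

\begin{theorem}\label{lower}
$\kp+\adr$ proves that $\W$ is consistent in $\omega$-logic. If $\kp+\adr$ has a transitive model, then $\W$ has an $\omega$-model.
\end{theorem}

For countable $\omega$-models $b,b'$ of $\zfc$, write $b\lhd b'$ if $b$ is isomorphic to some $V_\gamma^{b'}$ and $b'$ has a limit of Woodin cardinals above $\gamma$. The direct limit of an infinite $\lhd$-chain is an $\omega$-model of $\W$. Recursively, $b$ has \emph{depth $\ge\xi$} if for each $\beta<\xi$ there is $b'\rhd b$ of depth $\ge\beta$.

Let $\mathcal B$ be the set of bounded subsets of $\omega_1$. For $a\in\mathcal B$, $\sup a$ denotes the strict supremum. We say that $a$ \emph{codes} a set $u$ if, via G\"odel pairing, it is a relation isomorphic to membership on the transitive closure of $\{u\}$. An \emph{operator} is a function $F:\mathcal B\to\mathcal B$. For $c\in\mathcal B$, let $Q(F,c)$ be the $\omega_1$st level of the hierarchy constructed from $c$ and the predicate $\{(d,\alpha):\alpha\in F(d)\}$. Whenever \eqref{inner} applies, it is a model of $\zfc$ closed under $F$, all of whose proper rank initial segments are countable.

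\begin{lemma}\label{depth}
Suppose $\xi<\omega_1$ and all games on $\R$ in $\Delta_{\omega\cdot(\xi+1)}$ are determined. Then some countable transitive model of $\zfc$ has depth $\ge\xi$.
\end{lemma}

\begin{lemma}\label{extension}
Let $\Delta$ be $\Game$-closed, and suppose all games on $\R$ in $\Delta$ are determined. For each operator $F\in\Delta$ there is an operator $F^+\in\Delta$ with the following property. For every $a\in\mathcal B$, there is $c\in\mathcal B$ such that
\begin{enumerate}
\item $Q(F,c)$ contains $a$ and has a limit of Woodin cardinals above $\sup a$;
\item every subset of $\sup a$ in $Q(F,c)$ belongs to $L_{\omega_1}[F^+(a)]$.
\end{enumerate}
\end{lemma}

\proof[Proof of Theorem \ref{lower}]
Work in $\kp+\adr$. The relation $\lhd$ is $\Sigma^1_1$ in the codes. Let $U$ be the natural recursive tree such that $x\lhd y$ exactly when $(x,y,w)\in[U]$ for some $w$, where $w$ supplies the isomorphism and the satisfaction relations. Let $\mathcal K$ be the associated Kunen-Martin tree. Its nodes at level $n$ are the tuples $(s_0,\dots,s_n,t_0,\dots,t_{n-1})$ of sequences of length $n$ with each $(s_i,s_{i+1},t_i)\in U$, ordered by extension.

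If $\mathcal K$ has no rank function, then a definable branch gives a definable infinite $\lhd$-chain. This gives a definable $\omega$-model of $\W$, and we are done.

Suppose instead that $\mathcal K$ has a rank function. We may take its range to be a countable ordinal $\xi$. Let $r$ be a real coding this function and a wellorder of type $\lambda=\omega\cdot(\xi+1)$. Since $\Game$ is $\Delta_1$, the sequence $\langle T^\beta:\beta<\lambda\rangle$ exists. Using $r$ for indexing, let $A$ have as its sections all continuous preimages of the sets defined by positive formulae from the $T^{<\beta}$, for $\beta<\lambda$. Let $B$ be a winning strategy for I in $A^*$.

It is a first-order statement about $(\N,\R,A,B)$ and $r$ that these sets obey their recursive definitions, with $B$ supplying a winning strategy for each game involved. By Lemma \ref{zfcmodel}, there is an $\omega$-model $P\ni r$ of $\zfc$ in which all games on $\R$ in $\Delta_\lambda$ are determined. By Lemma \ref{depth}, $P$ has a model of depth $\ge\xi$.

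Each finite $\lhd$-chain with witnesses determines a node of $\mathcal K$, and extending the chain extends the node. By induction on $\beta$ in $P$, if the last model of the chain has depth $\ge\beta$, then its node has rank $\ge\beta$. So some node has rank $\ge\xi$, a contradiction.

For the last assertion, if $\W$ has no $\omega$-model, then $\mathcal T(\W)$ is a wellfounded recursive tree. It then has a rank function in every transitive model of $\kp$.
\endproof

\proof[Proof of Lemma \ref{depth}]
By induction on $\zeta\le\xi$, we find an operator $F_\zeta\in\Delta_{\omega\cdot(\zeta+1)}$ such that, for all $c\in\mathcal B$ and $\gamma<\omega_1$,
\[\text{if }V_\gamma^{Q(F_\zeta,c)}\models\zfc,\text{ then it has depth }\ge\zeta.\]
This suffices, as there are unboundedly many such $\gamma$ by the L\"owenheim-Skolem theorem.

Let $F_0$ be constantly empty. For $\zeta>0$, let $F_\zeta(a)$ be the join of $\langle F_\beta^+(a):\beta<\zeta\rangle$. Each $F_\beta^+$ is in $\Delta_{\omega\cdot\zeta}$, so $F_\zeta$ has the required complexity by Lemma \ref{hier}(1).

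Let $Q=Q(F_\zeta,c)$, let $b=V_\gamma^Q$ satisfy $\zfc$, and let $\beta<\zeta$. Choose $a\in Q$ coding $b$, and let $Q'=Q(F_\beta,c')$ be given for $a$ by Lemma \ref{extension}. As $F_\beta^+(a)\in Q$, every subset of $\sup a$ in $Q'$ is in $Q$. Hence so is every subset of $b$ in $Q'$. By induction on rank, $V_\gamma^{Q'}=b$. Choose $\gamma'$ above the limit of Woodin cardinals with $V_{\gamma'}^{Q'}\models\zfc$. This model has depth $\ge\beta$ and is $\rhd b$.
\endproof

It remains to prove Lemma \ref{extension}. We use the following theorem of Woodin \cite[Theorem 5.40]{KW10}.

\begin{fact}[$\zf+\dc+\ad$]\label{woodin}
Let $E$ be a set, and for $x\in\R$ let $[x]_E=\{y\in\R:\hod_{E,y}=\hod_{E,x}\}$. For a Turing cone of $x$, the ordinal $\omega_2^{\hod_{E,x}}$ is Woodin in $\hod_{E,[x]_E}$.
\end{fact}

\proof[Proof of Lemma \ref{extension}]
Every $\mathcal S\subset\mathcal P_{\omega_1}(\R)$ in $\Delta$ contains or omits a club. To see this, let the players alternately play reals, with I winning if the set of reals played is in $\mathcal S$. Every $\sigma$ closed under a winning strategy is the outcome of a run by that strategy. The same game shows that $\Delta$ is closed under the quantifier ``for club many $\sigma$.''

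We shall twice use the following \emph{constancy argument}. Suppose that $\langle y^i_\beta:\beta<\eta_i\rangle$ is a countable sequence of distinct subsets of a fixed countable ordinal, depending on $i$. Suppose that a countably complete filter measures the relevant sets of indices $i$. If $y^i_\beta$ is defined almost everywhere, then it has an almost everywhere constant value $y_\beta$, and these values are distinct. Determinacy forbids uncountably many such $y_\beta$. So the whole sequence is constant almost everywhere.

Let $h(c,\beta)$ be the $\beta$th element of $Q(F,c)$ in the order of construction. For a countable poset $\mathbb P$, we apply Baire category to filters through the Polish space of descending sequences that generate them. Let $Y$ be the set of $(\mathbb P,p,\tau,\beta,\alpha)\in\HC$ such that $\tau$ is a $\mathbb P$-name and, for comeager many filters $G\ni p$,
\[\tau^G\in\mathcal B\quad\text{and}\quad\alpha\in h(\tau^G,\beta).\]
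Then $Y\in\Delta$. For countable $\sigma\subset\R$, let $W_\sigma=L_{\omega_1}(\mathrm{tc}\{\sigma\})[Y]$, which we regard as a structure with a predicate for $Y$. By \eqref{inner}, it satisfies $\zf$.

\begin{claim}
For club many $\sigma$, the reals of $W_\sigma$ are $\sigma$, and $W_\sigma\models\ad+\dc$.
\end{claim}
\proof
For $\sigma$ closed under pairing, each element of $W_\sigma$ is ordinal definable there from $\sigma$ and some $z\in\sigma$. Suppose that one of our assertions has a counterexample for stationarily many $\sigma$. By Fodor's lemma, a single $z$ works for stationarily many, and hence for club many, $\sigma$. We can then choose the least counterexample definable from this $z$.

If the counterexamples are reals $x_\sigma\notin\sigma$, then $x_\sigma$ is constant on a club. But its value belongs to club many $\sigma$, which is absurd.

Suppose they are undetermined sets $A_\sigma\subset\sigma$. Let $A$ be the set of $x$ with $x\in A_\sigma$ for club many $\sigma$. Then $A\in\Delta$, and by diagonal intersection $A\cap\sigma=A_\sigma$ on a club. A winning strategy for $A$ belongs to club many $\sigma$, and it wins $A_\sigma$ in $W_\sigma$.

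Suppose they are trees $A_\sigma$ on $\sigma$ with no terminal nodes and no branches. Then $A$, defined in the same way, has no terminal nodes, and a code for a branch of $A$ belongs to club many $\sigma$. This proves dependent choice for reals. Full $\dc$ follows, since every set is ordinal definable from a real.
\endproof

Fix such a $\sigma$ and write $W=W_\sigma$. For $c\in\mathcal B^W$, let $K_c$ be the set of subsets of $\sup c$ which are ordinal definable from $c$ in $(W,\in,Y)$. Let $Z_\sigma(c)$ list $K_c$ in the canonical order. The function $Z=Z_\sigma$ belongs to $W$. By the constancy argument, for each $a\in\mathcal B$ the sequence $Z_\sigma(a)$ is constant on a club of $\sigma$. Let $F^+(a)$ be the join of this constant sequence. Then $F^+\in\Delta$.

Now fix $a\in\mathcal B$, and choose $\sigma$ as in the claim so that $a\in\mathcal B^W$ and $Z_\sigma(a)$ has the constant value. It suffices to find $c$ satisfying (1) such that every subset of $\sup a$ in $Q(F,c)$ lies in $K_a$.

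\medskip
\emph{Adding one Woodin cardinal.} Work in $W$. For $c\in\mathcal B^W$ and $x\in\R$, put $E=(Z,c)$, $N_{c,x}=\hod_{E,[x]_E}$, and $\delta_{c,x}=\omega_2^{\hod_{E,x}}$. These depend only on $c$ and the Turing degree of $x$. On a cone of $x$:
\begin{itemize}
\item $\sup c<\delta_{c,x}<\omega_1$, and $\delta_{c,x}$ is Woodin in $N_{c,x}$;
\item $\mathcal P(\sup c)\cap N_{c,x}\subset K_c$.
\end{itemize}
The first item follows from Fact \ref{woodin} and the inaccessibility of $\omega_1$ in inner models of choice. For the second, apply the constancy argument to the cone filter and the canonical list of $\mathcal P(\sup c)\cap N_{c,x}$. The constant list is ordinal definable from $Z$ and $c$, and $Z$ is definable in $(W,\in,Y)$.

For $x$ satisfying both items, let $e(c,x)$ be the least element of $\mathcal B^W\cap N_{c,x}$ coding the pair consisting of $c$ and $V_{\delta_{c,x}+1}^{N_{c,x}}$. Call such a set a \emph{successor} of $c$. Let $\nu_c$ be the image of the cone filter under $x\mapsto e(c,x)$; it is a countably complete ultrafilter.

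If $d=e(c,x)$, then $K_d\subset N_{c,x}$, because the elements of $K_d$ are ordinal definable from $Z$ and $d$. Hence:
\begin{enumerate}
\item[(a)] $c$ is definable from $d$, $\sup c<\sup d$, and $K_d\cap\mathcal P(\sup c)\subset K_c$.
\item[(b)] If $Q\ni d$ is any transitive model of $\zfc$, possibly outside $W$, with $\mathcal P(\sup d)\cap Q\subset K_d$, then $Q$ has a Woodin cardinal between $\sup c$ and $\sup d$.
\end{enumerate}
For (b), every subset of $V_{\delta_{c,x}+1}^{N_{c,x}}$ in $Q$ belongs to $N_{c,x}$. So the two models have the same $V_{\delta_{c,x}+1}$.

\medskip
\emph{Prikry forcing.} A \emph{stem} is a sequence $\langle a_0,\dots,a_m\rangle$ in which $a_0=a$ and each term is a successor of the previous one. If a stem ends in $c$, ``almost all'' of its one-step extensions refers to $\nu_c$. Let $\mathbb P\in W$ consist of the pairs $(s,U)$ such that $U$ is a tree of stems comparable with $s$, $s\in U$, and each $t\supseteq s$ in $U$ has almost all of its one-step extensions in $U$. Conditions are extended by lengthening $s$ and shrinking $U$. Any two conditions with the same stem are compatible.

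Given a sentence $\phi$ of the forcing language, call $s$ \emph{positive} if some condition with stem $s$ forces $\phi$, and \emph{negative} if one forces $\neg\phi$. If $s$ is positive, so are almost all its one-step extensions. Conversely, suppose almost all of them are positive. Consider the tree of stems comparable with $s$, all of whose initial segments properly extending $s$ are positive. It gives a canonical condition with stem $s$. This condition forces $\phi$, since every extension of it is compatible with a condition forcing $\phi$. So $s$ is positive. The same holds for negative stems.

If $s$ were neither positive nor negative, the same would be true of almost all its one-step extensions. We would obtain a condition no extension of which decides $\phi$, which is absurd. Thus each sentence is decided by a canonical condition with any given stem. By countable completeness, any countable sequence of sentences in $W$ can be decided by shrinking a condition without changing its stem.

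\medskip
\emph{The model.} Let $\tau$ be the canonical name for the join of the generic sequence $\langle a_n:n\in\N\rangle$. For each $\beta<\omega_1^V$, the name
\[\dot y_\beta=\{(\check\alpha,p):\alpha<\omega_1^W\text{ and }(\mathbb P,p,\tau,\beta,\alpha)\in Y\}\]
belongs to $W$ and is ordinal definable from $a$ in $(W,\in,Y)$.

Return to $V$, where $\mathbb P$ and $\mathcal P(\mathbb P)\cap W$ are countable. Sets in $\Delta$ have the Baire property. So for each $\beta$, comeager many $G$ satisfy
\begin{equation}\label{names}
\dot y_\beta^G=h(\tau^G,\beta)\cap\omega_1^W.
\end{equation}
The sequence of exceptional sets is in $\Delta$. By the Kuratowski-Ulam argument for wellordered unions, their union is meager. Fix a $W$-generic $G$ satisfying \eqref{names} for all $\beta$, and let $Q=Q(F,\tau^G)$. Every $a_n$ belongs to $Q$.

Let $y\in Q$ be a subset of $\sup a_n$, say $y=h(\tau^G,\beta)$. By density, some condition in $G$, with stem $s=\langle a_0,\dots,a_m\rangle$ and $m\ge n$, decides all the sentences $\check\alpha\in\dot y_\beta$ for $\alpha<\sup a_n$. Thus $y$ is the set of $\alpha<\sup a_n$ for which $s$ is positive. By (a), both $s$ and $a$ are ordinal definable from $a_m$, so $y\in K_{a_m}$. By (a) again, $y\in K_{a_n}$.

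We have shown that $\mathcal P(\sup a_n)\cap Q\subset K_{a_n}$ for every $n$. By (b), $Q$ has a Woodin cardinal between $\sup a_n$ and $\sup a_{n+1}$ for every $n$, which gives (1). The case $n=0$ gives (2).
\endproof

\section{Further Remarks}\label{SecRemarks}
An $\omega$-model of $\W$ contains, for each $n$, a model of $\zfc$ with $\omega\cdot n$ Woodin cardinals. By Theorem \ref{lower} and G\"odel's theorem, no number of Woodin cardinals smaller than $\omega^2$ suffices to prove the consistency of $\kp+\adr$. The conjectured number was therefore the right one. What fails in the conjecture is the foundation scheme on the large cardinal side.

The same phenomenon occurs for games on $\N$. Let $\W_1$ be defined like $\W$, with ``a Woodin cardinal'' in place of ``a limit of Woodin cardinals.'' The third conjecture of \cite{Ag20} is that $\kp+\W_1$ and $\kp+\ad$ are equiconsistent.

\begin{proposition}
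$\kp+\W_1$ proves that $\kp+\ad$ has a transitive model.
\end{proposition}
\proof
Consider the sets of reals which are $\eta$-universally Baire for every $\eta$. This class is closed under complements, continuous preimages and countable unions. If $\delta$ is Woodin, the projection of a $\delta^+$-universally Baire set is ${<}\delta$-universally Baire, so the class is closed under projections. By the theorems of Woodin and Martin-Steel, its members are homogeneously Suslin, and hence determined; see \cite{St09}.

By induction on $\beta<\omega_1$, this class contains a code for $L_\beta(\R)$. So $L_\beta(\R)\models\ad$ for all countable $\beta>0$. Now repeat the proofs of Lemma \ref{cut} and Theorem \ref{upper}(3), with $L_\beta(\R)$ in place of $H_\beta$. In $\Z_e$, the existence of a solving sequence is replaced by $\ad$ in the corresponding level of $L(\R)$.
\endproof

We have not proved the matching lower bound, namely that $\kp+\ad$ implies the consistency of $\W_1$ in $\omega$-logic. The method of Section \ref{SecLower} would need a version of Fact \ref{woodin} which assumes determinacy only for sets projective in a given operator. We also leave open which canonical inner models correspond exactly to the hypothesis of Theorem B.

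\end{document}
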